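\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Dfn}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}
\newcommand{\ce}{\mathcal E}
\newcommand{\cg}{\mathcal G}
\newcommand{\cn}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\F}{\mathscr F}
\newcommand{\br}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Residues, Dixmier traces and $p$-energies on self-similar fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
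Guido and Isola obtained the Dirichlet form of a nested fractal as a residue associated with a discrete spectral triple. We prove their formula for all $p$-energies, $1<p<\infty$, with no assumption of finite ramification, symmetry or equal contraction ratios, under a Morrey inequality which is also necessary. Sierpi\'nski carpets are included. The corresponding Dixmier trace formula is proved for every function of finite energy. On nested fractals and carpets, the ratio between the residue and the Dixmier trace is the dimension of the energy measures.
\end{abstract}

\subjclass[2020]{Primary 58B34; Secondary 28A80, 31C45}
\keywords{spectral triple, self-similar $p$-energy, Dixmier trace, nested fractal, Sierpi\'nski carpet}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

This note concerns the recovery of the energy of a self-similar fractal $K$ from its discrete spectral triple, whose Dirac operator $D$ reverses each edge of the approximating graphs and divides by its length. For nested fractals, Guido and Isola \cite[Theorem 3.1]{GI} proved that the residue of $\Tr(|[D,f]|^2|D|^{-s})$ at a suitable point $\delta$ exists for all $f$ of finite energy, and is a self-similar Dirichlet form. Their proof rests on a convergence theorem of Peirone \cite{Pe} for quadratic forms on finitely ramified fractals. They leave aside the Dixmier trace version of the formula. For a different triple on the Sierpi\'nski gasket, that version had been obtained in \cite{CGIS}, but only on a form core.

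Self-similar $p$-energies are now available on nested and many other post-critically finite (p.c.f.) fractals \cite{HPS,CGQ,KS1}, and on Sierpi\'nski carpets \cite{Sh}. We show that both formulas hold for them. More generally, let $1<p<\infty$, and suppose that the cells of $K$ are glued to each other in finitely many ways and that $K$ carries some regular self-similar $p$-energy with exponent $\delta$. Then, for every $f$ of finite energy, we obtain:
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|l|}
\hline
$\ce[f]=\lim_n\frac1n\sum_{j<n}S_j[f]$ exists & Theorem \ref{mean}\\ \hline
$\Res_{s=\delta}\Tr(|[D,f]|^p|D|^{-s})=\int\chi^{-1}d\mu_f$ & Theorem \ref{residue}\\ \hline
$\Tr_\omega(|[D,f]|^p|D|^{-\delta})=\int h^{-1}d\mu_f$ for all $\omega$ & Theorem \ref{dixmier}\\ \hline
\end{tabular}
\end{center}
Here $S_j$ is the rescaled $p$-energy of the graph of level $j$, $\mu_f$ is the energy measure of $f$ for $\ce$, and $\chi$ and $h$ are its local Lyapunov exponent and entropy. All three functionals are self-similar $p$-energies comparable with the given one. The assumption on the gluing only serves to check a Morrey inequality (Theorem \ref{finitetype}). The three theorems hold on any fractal satisfying that inequality.

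In Section 2 we prove the first statement. The means of discrete energies have been used since Kusuoka and Zhou \cite{KZ} to construct self-similar energies, by passing to a subsequence. For the Abel means on the carpet, with $p=2$, two-sided bounds were obtained in \cite{GY}. A residue requires a true limit. We get it from lower semicontinuity, applied to the distribution of the normalized blow-ups of $f$. The use of such distributions is in the spirit of Kusuoka \cite{Ku} and Furstenberg \cite{Fu}.

In Section 3 we prove the two noncommutative formulas. We also show that $f$ has finite energy if and only if the eigenvalues of $|[D,f]|^p|D|^{-\delta}$ are $O(1/n)$. This is a fractal counterpart of the description of Sobolev spaces by weak Schatten classes \cite{RS,CST}.

In Section 4 we show that $h$ is constant on nested fractals and on carpets, so that the residue is the Dixmier trace multiplied by the dimension of the energy measures. Already on the gasket, this factor is neither $\delta$ nor the Hausdorff dimension. We also prove that $S_n[f]$ converges without averaging, on nested fractals for all $p$ and on carpets for $p=2$. The closest results known to us are the convergence of the iterated renormalization map on nested fractals for all $p$, with the resulting Mosco convergence, due to Cao, Jiao and Qiu \cite{CJQ}, and the convergence of resistances on carpets, due to Cao and Chen \cite{CC}. These concern minimal energies, whereas the zeta function involves the energies of a fixed function. The two kinds of limit may differ even for $p=2$ \cite{Pe}.

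\section{Preliminaries}

Throughout, $1<p<\infty$, functions are real valued, and $\osc f=\max f-\min f$. The letters $c,C$ denote positive constants which do not depend on the functions involved.

\subsection{Self-similar fractals and their energies}
Let $w_1,\dots,w_k$ be similarities of $\br^N$ with ratios $\la_i\in(0,1)$, and let $K=\bigcup_iw_i(K)$ be their attractor. Let $\Sigma$ be the set of finite words in $\{1,\dots,k\}$. For $\s\in\Sigma$ of length $|\s|=n$, put $w_\s=w_{\s_1}\circ\dots\circ w_{\s_n}$ and $\la_\s=\la_{\s_1}\cdots\la_{\s_n}$, and call $K_\s=w_\s(K)$ an $n$-cell.

Fix a finite set $V_0\subset K$ with at least two points, and let $E_0$ be the set of ordered pairs $e=(e^+,e^-)$ of distinct points of $V_0$. Write $\ell(e)=|e^+-e^-|$ and $\langle\partial f,e\rangle=f(e^+)-f(e^-)$. The images of $(V_0,E_0)$ under the maps $w_\s$, $|\s|=n$, form a graph $(V_n,E_n)$. We always assume that \emph{$V_0\subset V_1$ and $(V_1,E_1)$ is connected}. Then all these graphs are connected, $V=\bigcup_nV_n$ is dense in $K$, and $K$ is arcwise connected \cite[Section 1.6]{Ki}.

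Given $\delta\in\br$, a function $f\in C(K)$ and a functional $\Phi$, set
\[
U_\s f=\la_\s^{\delta/p-1}f\circ w_\s,\qquad P\Phi[f]=\sum_{i=1}^k\Phi[U_if].
\]
Thus $U_{\s\tau}=U_\tau U_\s$.

\begin{Dfn}
A \emph{self-similar $p$-energy with exponent $\delta$} is a functional $\cg:C(K)\to[0,\infty]$ such that:
\begin{itemize}
\item[(E1)] its domain $\{\cg<\infty\}$ is a vector space, on which $\cg^{1/p}$ is a seminorm vanishing on constants, and $(\osc f)^p\le C\cg[f]$;
\item[(E2)] $\cg$ is lower semicontinuous for uniform convergence, and $\cg[\phi\circ f]\le\cg[f]$ for all $1$-Lipschitz $\phi:\br\to\br$;
\item[(E3)] $P\cg=\cg$, that is, $\cg[f]=\sum_i\la_i^{\delta-p}\cg[f\circ w_i]$ for all $f\in C(K)$.
\end{itemize}
It is \emph{regular} if its domain is dense in $C(K)$.
\end{Dfn}

The domain is stable under Lipschitz maps, hence it is an algebra. If all ratios equal $\la$, the usual scaling factor is $\rho=\la^{p-\delta}$, so that $\delta=p-\log\rho/\log\la$. We shall consider two families with equal ratios, and we list the properties that will be used.

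A \emph{nested fractal} \cite{Li}, \cite[Definition 1.1]{GI} satisfies the open set condition, and each point of $V_0$ is fixed by some $w_i$. For distinct words of equal length, $w_\s(V_0)\ne w_\tau(V_0)$ and $K_\s\cap K_\tau=w_\s(V_0)\cap w_\tau(V_0)$ (nesting). For each $n\geq0$, the reflection exchanging two points of $V_0$ permutes the sets $w_\s(V_0)$, $|\s|=n$.

For a \emph{generalized Sierpi\'nski carpet} \cite{BB,BBKT}, the $w_i$ are homotheties of ratio $1/l$ from $[0,1]^N$ onto some of the $l^N$ cubes of the grid, and $V_0=\{0,1\}^N$. The family of these cubes is invariant under the isometries of $[0,1]^N$. Any two cubes of level $n$ are joined by a chain of such cubes in which consecutive ones share a face. We write $d_{AR}$ for the Ahlfors regular conformal dimension, which is less than $2$ for planar carpets.

\begin{Thm}[\cite{CGQ,KS1,Sh}]\label{exist}
A nested fractal carries a regular self-similar $p$-energy for every $p\in(1,\infty)$. A generalized Sierpi\'nski carpet carries one for every $p>d_{AR}$.
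\end{Thm}

In these references the domain is a reflexive Banach space continuously embedded in $C(K)$, which gives the semicontinuity in (E2).

\subsection{Discrete spectral triples}
The triple of \cite{GI} acts on $\cH=\ell^2(\Sigma\times E_0)$ by
\[
f\xi_{\s,e}=f(w_\s(e^+))\xi_{\s,e},\qquad D\xi_{\s,e}=(\la_\s\ell(e))^{-1}\xi_{\s,\bar e},
\]
where $\bar e$ is the reversed edge. For $f\in C(K)$, the possibly unbounded operators $|D|$ and $|[D,f]|$ are diagonal. Put
\[
Z_f(s)=\Tr(|[D,f]|^p|D|^{-s}),\qquad T_f=|[D,f]|^p|D|^{-\delta}.
\]
The eigenvalues of $T_f$ are $x_{\s,e}=\ell(e)^{\delta-p}|\langle\partial U_\s f,e\rangle|^p$. We set
\[
Q[f]=\sum_{e\in E_0}\ell(e)^{\delta-p}|\langle\partial f,e\rangle|^p,\qquad S_n=P^nQ,\qquad
R_\eps[f]=\eps\sum_{\s\in\Sigma}\la_\s^\eps\, Q[U_\s f].
\]
Then $\eps Z_f(\delta+\eps)$ lies between $\ell_{\min}^\eps R_\eps[f]$ and $\ell_{\max}^\eps R_\eps[f]$. As in \cite{GI}, $\Res_{s=\delta}Z_f(s)$ means $\lim_{\eps\to0^+}\eps Z_f(\delta+\eps)$, or equivalently $\lim_{\eps\to0^+}R_\eps[f]$.

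Let $s_1(T)\ge s_2(T)\ge\dots$ be the eigenvalues of a positive compact operator $T$. It belongs to the Macaev ideal $\mathcal L^{1,\infty}$ if $(\log n)^{-1}\sum_{j\le n}s_j(T)$ is bounded. If this sequence converges, $T$ is called measurable, and all Dixmier traces $\Tr_\omega T$ equal the limit \cite{Co}.

\begin{Dfn}
We say that the \emph{Morrey condition} holds if $\delta<p$ and
\begin{equation}\tag{M}\label{M}
Q[f]\le C\liminf_{s\to\delta^+}(s-\delta)Z_f(s),\qquad f\in C(K).
\end{equation}
\end{Dfn}

By (E1), this inequality is necessary for the residue to be a self-similar $p$-energy.

\begin{Lemma}\label{chain}
Let $\delta<p$ and $\kappa=\la_{\max}^{1-\delta/p}<1$. Then $(\osc f)^p\le C\sum_{n\ge0}\kappa^nS_n[f]$ for all $f\in C(K)$.
\end{Lemma}
\begin{proof}
Along an edge of level $n$, $f$ varies by at most $C\kappa^nS_n[f]^{1/p}$. Each point of $V_n$ is joined to $V_{n-1}$ by at most $\#V_1$ such edges. Since $V$ is dense, $\osc f\le C\sum_n\kappa^nS_n[f]^{1/p}$. Now apply H\"older's inequality.
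\end{proof}

\section{Ergodic properties of the discrete energies}

In this section we assume the Morrey condition, and set
\[
\|f\|^p=\sup_nS_n[f],\qquad \F=\{f\in C(K):\|f\|<\infty\},\qquad X=\F/\br,\qquad \bar S_n=\frac1n\sum_{j<n}S_j.
\]
Since $S_{n+1}=PS_n$, a continuous $f$ belongs to $\F$ if and only if all $U_if$ do, and the $U_i$ act on $X$ as contractions.

\subsection{Convergence in the mean}

\begin{Thm}\label{mean}
The limit $\ce[f]=\lim_n\bar S_n[f]$ exists for all $f\in\F$, and $c\|f\|^p\le\ce[f]\le\|f\|^p$. Extended by $+\infty$ outside $\F$, it is a self-similar $p$-energy with exponent $\delta$.
\end{Thm}

\begin{Lemma}\label{space}
$(1)$ For all $f\in C(K)$,
\[
c\|f\|^p\le\liminf_{\eps\to0^+}R_\eps[f]\le\limsup_{\eps\to0^+}R_\eps[f]\le C\limsup_n\bar S_n[f].
\]
$(2)$ $X$ is a separable reflexive Banach space, and has an equivalent norm $\cn^{1/p}$ with $P\cn=\cn$.

\noindent$(3)$ If $\|f_n\|$ is bounded and $f_n\to f\in C(K)$ pointwise on $V$, then $f\in\F$ and $f_n\to f$ weakly in $X$.
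\end{Lemma}
\begin{proof}
We have
\begin{equation}\label{rec}
R_\eps[f]=\eps Q[f]+\sum_i\la_i^\eps R_\eps[U_if].
\end{equation}
Iterating and using \eqref{M}, we get $\liminf R_\eps[f]\ge\sum_{|\s|=n}\liminf R_\eps[U_\s f]\ge cS_n[f]$ for all $n$. With $z=\la_{\max}^\eps$, we also have
\[
R_\eps[f]\le\eps\sum_{n\geq0}z^nS_n[f]=\eps(1-z)\sum_{n\geq1}nz^{n-1}\bar S_n[f].
\]
Since $\sum nz^{n-1}=(1-z)^{-2}$, this proves (1).

By Lemma \ref{chain}, $\osc f\le C\|f\|$. Moreover $\|\cdot\|$ is lower semicontinuous for pointwise convergence on $V$. Hence $X$ is complete, and $f\in\F$ in (3). Let $\cn$ be the limit of $R_{1/n}$ along a free ultrafilter. By (1) and \eqref{rec}, $\cn^{1/p}$ is an equivalent norm and $P\cn=\cn$. Since $R_\eps[f]^{1/p}$ is the $\ell^p$-norm of a linear function of $f$, the norm $\cn^{1/p}$ satisfies Clarkson's inequalities. So it is uniformly convex, and $X$ is reflexive.

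The countably many functionals $f\mapsto f(x)-f(y)$, $x,y\in V$, separate the points of $X$. By reflexivity they span a dense subspace of $X^*$. This gives separability and the weak convergence in (3).
\end{proof}

Let $B=\{g\in X:\cn[g]\le1\}$. In the weak topology it is compact and metrizable. For $\cn[f]=1$, define probability measures on $B$ by
\begin{equation}\label{nu}
\nu_n(\Phi)=\frac1n\sum_{|\s|<n}\cn[U_\s f]\ \Phi\Big[\frac{U_\s f}{\cn[U_\s f]^{1/p}}\Big],
\end{equation}
omitting the terms with $\cn[U_\s f]=0$. If $\Phi$ is $p$-homogeneous, then $\nu_n(\Phi)=\frac1n\sum_{j<n}P^j\Phi[f]$.

\begin{proof}[Proof of Theorem \ref{mean}]
The seminorms $\bar S_n^{1/p}$ are dominated by the norm of the separable space $X$. Hence every subsequence has a further subsequence converging at every point of $X$. Let $\ce'$ and $\ce''$ be two limits of $\bar S_n$ obtained in this way. They are $P$-invariant, convex and norm continuous, and therefore weakly lower semicontinuous. By symmetry, it is enough to show that $\ce'[f]\le\ce''[f]$ when $\cn[f]=1$.

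Refine the subsequence defining $\ce'$ so that $\nu_n$ converges along it to a probability measure $\nu$ on $B$. Each $S_j$ is a continuous function of finitely many elements of $X^*$, so it is weakly continuous. Thus, along that subsequence,
\begin{equation}\label{nuS}
\nu(S_j)=\lim\frac1n\sum_{i<n}S_{i+j}[f]=\ce'[f],\qquad j\ge0 .
\end{equation}
Hence $\nu(\bar S_m)=\ce'[f]$ for every $m$. Let $m$ run through the subsequence defining $\ce''$. Dominated convergence, followed by lower semicontinuity, gives
\begin{equation}\label{key}
\ce'[f]=\nu(\ce'')\le\liminf\nu_n(\ce'')=\ce''[f],
\end{equation}
where the last equality holds because $P\ce''=\ce''$.

So the limit $\ce$ exists. The two-sided bound follows from Lemma \ref{space}(1), and gives (E1). Semicontinuity follows from Lemma \ref{space}(3). The contraction property is inherited from $S_n$, and (E3) has already been observed.
\end{proof}

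Being a limit of weighted sums of $p$-th powers of increments, $\ce$ is quadratic if $p=2$, and satisfies
\begin{equation}\label{submod}
\ce[f\vee g]+\ce[f\wedge g]\le\ce[f]+\ce[g].
\end{equation}
For the same reason it satisfies Clarkson's inequalities. Therefore $\ce^{1/p}$ is a uniformly convex norm on $X$, and $\ce$ is G\^ateaux differentiable. \emph{From now on we take $\cn=\ce$.}

\begin{Lemma}\label{tight}
Let $\ce[f]=1$, and let $\nu_n\to\nu$ along a subsequence. Then $\nu(S_j)=1$ for all $j$, and $\nu$ is carried by $\{\ce=1\}$. Along the subsequence, $\nu_n(\Phi)\to\nu(\Phi)$ for every bounded norm continuous $\Phi$ on $B$.
\end{Lemma}
\begin{proof}
By \eqref{nuS} and \eqref{key}, $\nu(S_j)=\nu(\ce)=1$, while $\ce\le1$ on $B$. By uniform convexity, a sequence in $B$ which converges weakly to a unit vector converges in norm. So $\Phi$ is weakly continuous at $\nu$-almost every point. It is weakly Borel because $X$ is separable, and the portmanteau theorem applies.
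\end{proof}

\subsection{Energy measures}
Let $\Omega=\{1,\dots,k\}^{\mathbb N}$, with shift $\vartheta$ and coding map $\pi:\Omega\to K$. We write $\alpha|n$ for the first $n$ letters of $\alpha\in\Omega$, and $[\s]$ for the cylinder of a word $\s$. As in \cite{Ku,Sh}, the \emph{energy measure} of $f\in\F$ is the measure on $\Omega$ given by $\mu_f[\s]=\ce[U_\s f]$. For every Borel set $A$,
\begin{equation}\label{shift}
\mu_f\big([\s]\cap\vartheta^{-|\s|}A\big)=\mu_{U_\s f}(A).
\end{equation}
Moreover $f\mapsto\mu_f(A)^{1/p}$ is a continuous seminorm on $X$, and $\mu_{\phi\circ f}\le\mu_f$ for $1$-Lipschitz $\phi$. These facts are clear for finite unions of cylinders, and follow in general by approximation.

Consequently, if $\psi=\psi\circ\vartheta$ is a Borel function with $c\le\psi\le C$ almost everywhere for all energy measures, then $f\mapsto\int\psi\,d\mu_f$ is a self-similar $p$-energy with domain $\F$. It is quadratic when $p=2$.

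A probability measure $m$ on $\Omega$ is \emph{asymptotically mean stationary} if $\frac1n\sum_{j<n}m(\vartheta^{-j}A)$ converges for every Borel set $A$. For such measures Gray and Kieffer \cite{GK} proved the Shannon--McMillan--Breiman theorem: $-\frac1n\log m[\alpha|n]$ converges $m$-almost everywhere to a shift invariant function with values in $[0,\log k]$.

\begin{Prop}\label{ergodic}
There are shift invariant Borel functions $\chi$ and $h$ on $\Omega$, with $0\le h\le\log k$, such that for every $f\in\F$ and $\mu_f$-almost every $\alpha$,
\[
-\frac1n\log\la_{\alpha|n}\to\chi(\alpha),\qquad-\frac1n\log\mu_f[\alpha|n]\to h(\alpha).
\]
\end{Prop}
\begin{proof}
Let $\ce[f]=1$, and apply Lemma \ref{tight} to $\Phi[g]=\mu_g(A)$. By \eqref{shift}, along a subsequence independent of $A$,
\[
\frac1n\sum_{j<n}\mu_f(\vartheta^{-j}A)\to\bar\mu(A):=\int\mu_g(A)\,d\nu(g).
\]
Thus $\bar\mu$ is a shift invariant probability measure which agrees with $\mu_f$ on invariant sets. The set where the Birkhoff averages of a bounded Borel function converge is invariant and has full $\bar\mu$-measure. So it has full $\mu_f$-measure. Taking the function $-\log\la_{\alpha_1}$, and defining $\chi$ as the upper limit of its averages, we get the first assertion. Taking indicator functions and integrating, we see that $\mu_f$ is asymptotically mean stationary.

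Let $(f_j)_{j\ge1}$ be dense in the unit sphere of $X$. Then $m=\sum_j2^{-j}\mu_{f_j}$ is asymptotically mean stationary. Let $h$ be the function given for $m$ by \cite{GK}. If $m(A)=0$, the continuous seminorm $\mu_f(A)^{1/p}$ vanishes on all $f_j$, hence on $X$. So $\mu_f\ll m$ for all $f$. By martingale convergence, $\mu_f[\alpha|n]/m[\alpha|n]$ has a finite positive limit $\mu_f$-almost everywhere. The second assertion follows.
\end{proof}

\section{Two noncommutative formulas for the $p$-energy}

\subsection{The residue}

\begin{Thm}\label{residue}
Assume the Morrey condition. Then $\ce_D[f]=\Res_{s=\delta}Z_f(s)$ exists in $[0,\infty]$ for every $f\in C(K)$, and is a self-similar $p$-energy with domain $\F$. For $f\in\F$ and $a\in C(K)$,
\[
\Res_{s=\delta}\Tr\big(a\,|[D,f]|^p|D|^{-s}\big)=\int_\Omega\frac{a\circ\pi}{\chi}\,d\mu_f .
\]
In particular, $\delta$ is the abscissa of convergence of $Z_f$ for every non-constant $f\in\F$.
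\end{Thm}

For $f\in\F$, put $q_j(\alpha)=Q[U_{\alpha|j}f]/\mu_f[\alpha|j]$. Since $Q\le C\ce$, we have $0\le q_j\le C$ almost everywhere, and $Q[U_\s f]=\int_{[\s]}q_{|\s|}\,d\mu_f$ for every $\s$.

\begin{Lemma}\label{stop}
Let $J_t$, $t\ge1$, be integer valued Borel functions on $\Omega$ such that $0\le J_t\le Ct$ and $J_t/t\to\psi$ $\mu_f$-almost everywhere. Then
\[
\lim_{t\to\infty}\frac1t\int\sum_{j<J_t}q_j\,d\mu_f=\int\psi\,d\mu_f .
\]
\end{Lemma}
\begin{proof}
For $j\ge|\tau|$ we have $\int_{[\tau]}q_j\,d\mu_f=S_{j-|\tau|}[U_\tau f]$. By Theorem \ref{mean}, $\frac1n\sum_{j<n}\int_Aq_j\,d\mu_f\to\mu_f(A)$ when $A$ is a cylinder. As the $q_j$ are uniformly bounded, this extends to all Borel sets. So the statement holds for $J'_t=\lfloor t\psi'\rfloor$, where $\psi'\geq0$ is a simple function. Replacing $J_t$ with $J'_t$ causes an error of at most $Ct^{-1}\int|J_t-J'_t|\,d\mu_f$. This tends to $C\int|\psi-\psi'|\,d\mu_f$, which can be made arbitrarily small.
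\end{proof}

\begin{proof}[Proof of Theorem \ref{residue}]
If $f\notin\F$, then $R_\eps[f]\to\infty$ by Lemma \ref{space}(1). Let $f\in\F$ and $J_t(\alpha)=\#\{j\ge0:\la_{\alpha|j}\ge e^{-t}\}$. Then $J_t/t\to1/\chi$, and Lemma \ref{stop} shows that
\[
G(t):=\sum_{\la_\s\ge e^{-t}}Q[U_\s f]\quad\text{satisfies}\quad\frac{G(t)}t\to\int\chi^{-1}d\mu_f .
\]
Therefore $R_\eps[f]=\eps^2\int_0^\infty e^{-\eps t}G(t)\,dt\to\int\chi^{-1}d\mu_f$. This is a self-similar $p$-energy, because $\chi$ is invariant and lies between $\log(1/\la_{\max})$ and $\log(1/\la_{\min})$.

Fix $n$. Up to a finite dimensional summand, $\cH$ is the direct sum of the spaces $\cH_\tau$, $|\tau|=n$, spanned by the vectors $\xi_{\tau\s,e}$. The restriction of $T_f|D|^{-\eps}$ to $\cH_\tau$ is unitarily equivalent to $\la_\tau^\eps T_{U_\tau f}|D|^{-\eps}$. By \eqref{shift}, it contributes $\int_{[\tau]}\chi^{-1}d\mu_f$ to the residue. On $\cH_\tau$, the diagonal operator $a$ lies between $\min_{K_\tau}a$ and $\max_{K_\tau}a$. Letting $n\to\infty$ gives the formula with $a$.
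\end{proof}

\subsection{The Dixmier trace}

\begin{Thm}\label{dixmier}
Assume the Morrey condition. For $f\in C(K)$,
\[
f\in\F\iff T_f\text{ is compact and }s_n(T_f)=O(1/n)\iff T_f\in\mathcal L^{1,\infty}.
\]
In this case $h\ge c$ $\mu_f$-almost everywhere, $T_f$ is measurable, and for every Dixmier trace and every $a\in C(K)$,
\[
\Tr_\omega\big(a\,|[D,f]|^p|D|^{-\delta}\big)=\int_\Omega\frac{a\circ\pi}{h}\,d\mu_f .
\]
In particular, $f\mapsto\Tr_\omega T_f$ is a self-similar $p$-energy with domain $\F$.
\end{Thm}

\begin{Lemma}\label{weak}
There is $C_0\geq1$ such that $s_n(T_f)\le C_0\ce[f]/n$ for all $f\in\F$ and $n\geq1$.
\end{Lemma}
\begin{proof}
Let $g\in\F$, let $g(K_i)=[u,v]$, and put $\phi(t)=\min(t,u)+\max(t-v,0)$. Then $\phi\circ g$ is constant on $K_i$, so $\ce[\phi\circ g]\le\ce[g]-\ce[U_ig]$ by (E2) and (E3). Also $\osc(\phi\circ g)=\osc g-(v-u)$. By (E1),
\[
\osc g\le\kappa\osc(U_ig)+C\big(\ce[g]-\ce[U_ig]\big)^{1/p}.
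\]
For each word $\s$, choose among its children $\s1,\dots,\s k$ one of largest $\mu_f$-measure, and call it $\beta(\s)$. Put $b(\s)=\mu_f[\s]-\mu_f[\beta(\s)]$. Since $\osc(U_\s f)$ is bounded in $\s$, iteration gives
\begin{equation}\label{heavy}
\osc(U_\s f)\le C\sum_{j\ge0}\kappa^j\,b(\beta^j(\s))^{1/p}.
\end{equation}

If $b(\s)>\eta>0$, then $\s$ has at least two children of measure greater than $\eta/k$. The words of length at most $n$ and measure greater than $\eta/k$ form a tree. Its leaves define disjoint cylinders, so there are at most $k\ce[f]/\eta$ of them. A finite rooted tree has fewer branching vertices than leaves. Hence
\[
\#\{\s:b(\s)>\eta\}\le k\ce[f]/\eta .
\]
By \eqref{heavy}, if $\osc(U_\s f)^p>\eta$, then $b(\beta^j(\s))>c\kappa^{-jp/2}\eta$ for some $j$. Since $\beta$ is injective,
\[
\#\{\s:\osc(U_\s f)^p>\eta\}\le\sum_{j\ge0}\frac{k\,\kappa^{jp/2}\,\ce[f]}{c\,\eta}\le\frac{C\ce[f]}\eta .
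\]
As $x_{\s,e}\le C\osc(U_\s f)^p$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dixmier}]
The number $n\bar S_n[f]$ is a sum of at most $k^n\#E_0$ eigenvalues of $T_f$. So if $T_f\in\mathcal L^{1,\infty}$, then $\bar S_n[f]$ is bounded, and $f\in\F$ by Lemma \ref{space}(1). Together with Lemma \ref{weak}, this proves the equivalences.

Let $\Theta_g(t)$ be the sum of the eigenvalues of $T_g$ which are at least $e^{-t}$. If $\ce[g]\le1$ and $t\geq0$, Lemma \ref{weak} gives
\begin{equation}\label{theta}
\Theta_g(t)\le C(1+t)\ce[g],\qquad\text{and}\qquad\Theta_g(t)=0\ \text{ if }\ C_0\ce[g]<e^{-t}.
\end{equation}
Normalize $\ce[f]=1$. The sums $\sum_{j\le n}s_j(T_f)$ and $\Theta_f(\log n)$ differ by at most $C_0n$ terms, each at most $C_0/n$. So for $a=1$ we have to prove that $\Theta_f(t)/t\to\int h^{-1}d\mu_f$.

Fix $r>0$ and put $L=\lceil rt\rceil$. Write $\Theta_f=\Theta'+\Theta''$, where $\Theta'$ collects the eigenvalues $x_{\s,e}$ with $|\s|<L$. Set
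\[
G_t(u)=\sum\big\{Q[U_\s f]:|\s|<L,\ \mu_f[\s]\ge e^{-u}\big\}.
\]
We claim that
\[
G_t(t-\sqrt t)-\#E_0\,Le^{-\sqrt t}\le\Theta'(t)\le G_t(t+\log C_0).
\]
The upper bound holds because $x_{\s,e}\le C_0\mu_f[\s]$. For the lower bound, an eigenvalue counted in $G_t(t-\sqrt t)$ but not in $\Theta'(t)$ is less than $e^{-t}\le e^{-\sqrt t}\mu_f[\s]$, and $\sum_{|\s|<L}\mu_f[\s]=L$.

If $u(t)/t\to1$, the functions $J_t(\alpha)=\#\{j<L:\mu_f[\alpha|j]\ge e^{-u(t)}\}$ satisfy $J_t/t\to\min(r,1/h)$ almost everywhere, where $1/0=\infty$. By Lemma \ref{stop},
\begin{equation}\label{first}
\Theta'(t)/t\to\int\min(r,1/h)\,d\mu_f .
\end{equation}
Comparing with \eqref{theta} and letting $r\to\infty$, we find $\int h^{-1}d\mu_f\le C_1\ce[f]$, with $C_1$ independent of $f$. Applied to $U_\tau f$, this reads $\int_{[\tau]}h^{-1}d\mu_f\le C_1\mu_f[\tau]$ for every $\tau$. Hence $h\ge1/C_1$ almost everywhere.

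Now take $r>C_1$. The limit in \eqref{first} is then $\int h^{-1}d\mu_f$. By \eqref{theta},
\[
\Theta''(t)=\sum_{|\tau|=L}\Theta_{U_\tau f}(t)\le C(1+t)\,\mu_f\big\{\alpha:C_0\mu_f[\alpha|L]\ge e^{-t}\big\}.
\]
This is $o(t)$, because $-t^{-1}\log\mu_f[\alpha|L]\to rh(\alpha)>1$ almost everywhere. The formula is proved for $a=1$. The general case follows from the decomposition into the spaces $\cH_\tau$, as for the residue, since $\Tr_\omega$ is positive and linear.
\end{proof}

\subsection{Fractals of finite type}
We now show that, on a large class of fractals, the existence of an energy implies the Morrey condition. For $t>0$, let $\Lambda_t$ be the set of words $\s$ such that $\la_\s\le e^{-t}$ and no proper prefix of $\s$ has this property. The corresponding cylinders partition $\Omega$. For $\s,\tau\in\Lambda_t$, put
\[
I_{\s\tau}=\{(x,y)\in K\times K:w_\s(x)=w_\tau(y)\},
\]
and write $\s\sim\tau$ if $I_{\s\tau}\neq\emptyset$.

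\begin{Dfn}
$K$ is of \emph{finite type} if, as $t$ varies, only finitely many sets $I_{\s\tau}$ occur, and $\#\{\tau\in\Lambda_t:\tau\sim\s\}$ is uniformly bounded.
\end{Dfn}

Nested fractals and generalized carpets are of finite type. So are all p.c.f. fractals, whatever their ratios, because their cells meet only at images of the boundary points and each point has a bounded number of addresses \cite{Ki}.

\begin{Thm}\label{finitetype}
Let $K$ be of finite type, and let $\cg$ be a regular self-similar $p$-energy with exponent $\delta\in\br$. Then the Morrey condition holds, the domain of $\cg$ is $\F$, and $c\,\cg\le\ce\le C\cg$. In particular, Theorems \ref{mean}, \ref{residue} and \ref{dixmier} apply.
\end{Thm}
\begin{proof}
\emph{Cut-off functions.} The \emph{pattern} of $\s\in\Lambda_t$ is the set of words within two $\sim$-steps of $\s$, with $\s$ marked and with each pair $\tau,\tau'$ labelled by $I_{\tau\tau'}$. There are finitely many patterns up to isomorphism. For one representative of each, regularity and truncation give a function $0\le\psi_\s\le1$ in the domain of $\cg$ which is $1$ on $K_\s$ and $0$ on every $K_\tau$ with $\tau\not\sim\s$.

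For any other word with the same pattern, transport the functions $\psi_\s\circ w_\tau$ to the corresponding cells, and put $0$ on the remaining cells. The definitions agree on intersections, since the remaining cells only meet cells where the function vanishes. We obtain such a $\psi_\s$ for all $t$ and $\s\in\Lambda_t$, and the functions $\psi_\s\circ w_\tau$, $\tau\in\Lambda_t$, range over a finite subset of the domain. The same then holds for $\varphi_\s\circ w_\tau$, where $\varphi_\s=\psi_\s/\sum_{\s'\in\Lambda_t}\psi_{\s'}$.

\emph{The inequality $\delta<p$.} Fix $x_0\in K$. If $\delta\ge p$, then $\cg[\psi_\s]\le C$ by (E3). Among the functions $\min(2\psi_\s,1)$ with $x_0\in K_\s$, choose $u_1,u_2,\dots$ such that $u_1$ vanishes somewhere and $u_j=1$ near the support of $u_{j+1}$. On each sufficiently small cell, at most one of $u_1,\dots,u_n$ is non-constant. So $\cg[u_1+\dots+u_n]\le Cn$ by (E3). The oscillation of this sum is $n$, which contradicts (E1) because $p>1$.

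\emph{The inequality \eqref{M}.} For $f\in C(K)$, the functions $f_t=\sum_{\s\in\Lambda_t}f(w_\s(x_0))\varphi_\s$ converge uniformly to $f$. Up to an additive constant,
\[
f_t\circ w_\tau=\sum_{\s\sim\tau}\big(f(w_\s(x_0))-f(w_\tau(x_0))\big)\,\varphi_\s\circ w_\tau .
\]
The ratios $\la_\s$, $\s\in\Lambda_t$, are comparable, so $\cg[U_\tau f_t]\le C\sum_{\s\sim\tau}\osc(U_\s f)^p$. Summing over $\tau$ and using (E2), we get
\[
\cg[f]\le C\liminf_{t\to\infty}O_t,\qquad O_t=\sum_{\s\in\Lambda_t}\osc(U_\s f)^p .
\]
A word $\s$ belongs to $\Lambda_t$ for $t$ in an interval of bounded length, on which $e^{-t}\le\la_\s/\la_{\min}$. By Lemma \ref{chain}, for small $\eps$,
\begin{align*}
\eps\int_0^\infty e^{-\eps t}O_t\,dt&\le C\eps\sum_\s\la_\s^\eps\osc(U_\s f)^p\\
&\le C\eps\sum_{\s,\tau}(\kappa\la_{\min}^{-\eps})^{|\tau|}\la_{\s\tau}^\eps\, Q[U_{\s\tau}f]\le CR_\eps[f].
\end{align*}
Thus $\cg[f]\le C\liminf R_\eps[f]$. Since $Q\le C\cg$ by (E1), \eqref{M} holds, and $\cg\le C\ce$ by Lemma \ref{space}(1). Finally $S_n=P^nQ\le C\cg$, so $\ce\le C\cg$.
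\end{proof}

\begin{rem}
$(1)$ So far the $\la_i$ have been used only as numbers in $(0,1)$. An energy with arbitrary weights $r_i>1$ in (E3) is therefore covered too: choose $\delta<p$ and define $D$ with $\la_i=r_i^{1/(\delta-p)}$.

\noindent$(2)$ The condition $p>1$ cannot be dropped. Divide $K=[0,1]$ in the ratios $1/3$ and $2/3$, with $V_0=\{0,1\}$. The total variation satisfies (E1)--(E3) with $p=\delta=1$. Let $f$ be the distribution function of the measure for which the digits are independent, the $j$-th being $1$ with probability $a_j\in\{1/4,3/4\}$. Then
\[
Z_f(1+\eps)=2\sum_{n\ge0}\prod_{j=1}^n\big(a_j(1/3)^\eps+(1-a_j)(2/3)^\eps\big).
\]
Let $a_j$ take its two values alternately on blocks whose lengths grow fast enough. Then both numbers $2/(a\log3+(1-a)\log\frac32)$, $a=1/4,3/4$, are limit points of $\eps Z_f(1+\eps)$, and the residue does not exist.
\end{rem}

\section{On nested fractals and Sierpi\'nski carpets}

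By Theorems \ref{exist} and \ref{finitetype}, the preceding results apply to these two families. Here $\F$ is the usual domain, $\delta=p-\log\rho/\log\la$, and $\chi=\log(1/\la)$.

\begin{Thm}\label{symm}
Let $K$ be a nested fractal and $1<p<\infty$, or a generalized Sierpi\'nski carpet and $p>d_{AR}$.

\noindent$(1)$ There is a constant $d_p>0$ such that, for every $f\in\F$,
\[
\lim_n\frac{\log\mu_f[\alpha|n]}{\log\la^n}=d_p\qquad\text{for $\mu_f$-almost every }\alpha,
\]
and
\[
\Res_{s=\delta}\Tr\big(|[D,f]|^p|D|^{-s}\big)=d_p\Tr_\omega\big(|[D,f]|^p|D|^{-\delta}\big)=\frac{\ce[f]}{\log(1/\la)}.
\]
$(2)$ If $K$ is nested, or if $p=2$, then $\ce[f]=\lim_nS_n[f]$ for every $f\in\F$.
\end{Thm}

Part (1) amounts to saying that $h$ is almost everywhere equal to a constant independent of $f$. The reflections of a nested fractal, and the isometries of the cube for a carpet, permute the edges of each level and preserve their lengths. So $S_n$, $\ce$ and $\Tr_\omega T_f$ are invariant under them. We treat the two families separately.

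\subsection{Nested fractals}
Each $u\in\br^{V_0}$ has a unique extension $Hu\in\F$ of least energy $\ce$, and $H$ is continuous. This follows from the density of $\F$ in $C(K)$ and the uniform convexity of $X$. We call $Hu$ harmonic, and set $W[u]=\ce[Hu]$. By nesting and (E3), the extension of least energy of a function on $V_n$ is obtained by harmonic extension in each $n$-cell. In particular, the $U_i$ preserve harmonic functions.

Piecewise harmonic functions are dense in $X$. Indeed, the extensions $f_n$ of $f|_{V_n}$ satisfy $\ce[f_n]\le\ce[f]$. They converge weakly to $f$ by Lemma \ref{space}(3), hence in norm.

The next lemma is known, cf.\ \cite[Section 1.6]{Ki}. The one after it is a case of the strong comparison principle of Kajino and Shimizu, announced in \cite{KS2} together with an application to the uniqueness of symmetric energies. We include proofs of both.

\begin{Lemma}\label{conn}
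$K\setminus V_0$ is connected.
\end{Lemma}
\begin{proof}
$K$ contains a finite tree which contains $V_0$ and has all its endpoints in $V_0$. If $x$ is an endpoint, the points of $V_0\setminus\{x\}$ can be joined in $K\setminus\{x\}$. By symmetry this holds for every $x\in V_0$.

Let $x\in V_0$ be fixed by $w_i$. If $x$ lay in a second $1$-cell, it would lie in at least $n$ cells of level $n$, against finite type. So $w_i^n(K)$ is the only $n$-cell containing $x$. Now join two points of $K\setminus V_0$ by a path, and take $n$ large. The path can enter or leave $w_i^n(K)$ only through $w_i^n(V_0\setminus\{x\})$, so it can be rerouted inside this cell to avoid $x$. Do this for each $x\in V_0$.
\end{proof}

\begin{Lemma}\label{comp}
If $u\le v$ and $u\ne v$, then $Hu<Hv$ on $V\setminus V_0$.
\end{Lemma}
\begin{proof}
Put $f=Hu$ and $g=Hv$. By \eqref{submod} and uniqueness, $f\le g$. The functional $W$ inherits \eqref{submod} and strict convexity modulo constants. Its directional derivatives $W'(a;\phi)$ exist, since the convex function $t\mapsto W[a+t\phi]$ is touched from above at $0$ by $\ce[Ha+tH\phi]$. Applying \eqref{submod} to $a+t\phi$ and $b$, with $t>0$, we get
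\begin{equation}\label{mono}
W'(a;\phi)\ge W'(b;\phi)\quad\text{if }a\le b,\ \phi\ge0,\text{ and }a=b\text{ where }\phi\ne0 .
\end{equation}

Fix $n$, and let $\phi$ be the indicator function of $\{x\in V_n\setminus V_0:f(x)=g(x)\}$. Write $f_\s=f\circ w_\s|_{V_0}$, and likewise for $g$ and $\phi$. By minimality,
\[
\sum_{|\s|=n}W'(f_\s;\phi_\s)=0=\sum_{|\s|=n}W'(g_\s;\phi_\s).
\]
By \eqref{mono}, the two sums agree term by term. Suppose that $K_\s\cap V_0=\emptyset$ and that $\phi_\s$ is not constant. For small $\eps>0$, strict convexity and \eqref{mono} give
\[
W'(f_\s;\phi_\s)>W'(f_\s+\eps(1-\phi_\s);\phi_\s)\ge W'(g_\s;\phi_\s),
\]
a contradiction. Thus, in a cell disjoint from $V_0$, $f=g$ holds at all vertices or at none. Applying this to the subcells, and using the connectedness of the graphs, we see that it holds at all points of $V$ in the cell or at none.

For $x\notin V_0$ and large $n$, the $n$-cells containing $x$ avoid $V_0$ and form a neighbourhood of $x$. If there are several, they share the vertex $x$. The alternative is therefore locally constant on $K\setminus V_0$, hence constant by Lemma \ref{conn}. Since $f\neq g$ and $V\setminus V_0$ is dense, the lemma follows.
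\end{proof}

\begin{proof}[Proof of Theorem \ref{symm} for nested fractals]
Let $x_1\in V_0$ be fixed by $w_1$, say, and choose $r$ with $w_1^r(K)\cap V_0=\{x_1\}$. Consider the map $u\mapsto(Hu)\circ w_1^r|_{V_0}$ on the cone $\{u\ge0:u(x_1)=0\}$. It is continuous and homogeneous. By Lemma \ref{comp}, it sends the rays of the cone into a compact set of interior rays, and strictly decreases Hilbert's projective distance between distinct interior rays. By Edelstein's theorem \cite{Ed}, a self-map of a compact metric space which strictly decreases distances has a fixed point attracting all orbits.

Let $\mathbb S\subset X$ be the compact set of harmonic functions of energy $1$. We have shown that there is $g_*\in\mathbb S$ such that
\begin{equation}\label{PF}
g^{(j)}:=\frac{U_1^{rj}g}{\ce[U_1^{rj}g]^{1/p}}\to g_*\qquad\text{whenever }g\in\mathbb S\text{ and }g(x_1)=\min_{V_0}g .
\end{equation}

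We now use a maximum principle argument familiar for transfer operators \cite{Wa}. Let $\Phi$ be either $Q$ or $f\mapsto\Tr_\omega T_f$. The functionals $P^n\Phi$ are reflection invariant, and are $p$-th powers of uniformly bounded seminorms. So they are equicontinuous on $\mathbb S$. For $g\in\mathbb S$, the value $P^{n+j}\Phi[g]$ is a convex combination of the values of $P^n\Phi$ at the normalized $U_\s g$, $|\s|=j$, with weights $\ce[U_\s g]$. Hence $\max_{\mathbb S}P^n\Phi$ decreases to some $\gamma_+$, and $\min_{\mathbb S}P^n\Phi$ increases to some $\gamma_-$.

Choose $n_i\to\infty$ such that $P^{n_i-rj}\Phi\to\Phi_j$ uniformly on $\mathbb S$ for every $j\geq0$. Then $\Phi_0=P^{rj}\Phi_j$, and every $\Phi_j$ has maximum $\gamma_+$ and minimum $\gamma_-$. Let $\Phi_0[g_\pm]=\gamma_\pm$. By reflection invariance we may assume that both $g_\pm|_{V_0}$ attain their minimum at $x_1$. A convex combination has an extreme value only if all its terms of positive weight do. So $\Phi_j[g_\pm^{(j)}]=\gamma_\pm$ for all $j$. By \eqref{PF} and equicontinuity, $\gamma_+=\gamma_-=:\gamma$.

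Thus $P^n\Phi\to\gamma\ce$ on harmonic functions, hence on piecewise harmonic functions, and by density on $\F$. For $\Phi=Q$, Theorem \ref{mean} forces $\gamma=1$, which proves (2). In the other case $P\Phi=\Phi$, so $\int h^{-1}d\mu_f=\gamma\ce[f]$ for all $f$. Replacing $f$ with $U_\tau f$ for all $\tau$ gives $h=1/\gamma$ almost everywhere.
\end{proof}

\subsection{Sierpi\'nski carpets}
We need a zero-one law. A related one, for the standard planar carpet, was proved by Yang \cite{Ya}. The folding and reflection arguments below go back to Barlow and Bass \cite{BB}.

\begin{Lemma}\label{zeroone}
For $t\in\br$, the space $Y=\{f\in\F:\mu_f\{h>t\}=0\}$ is either $\br$ or $\F$.
\end{Lemma}
\begin{proof}
$Y$ is a closed subspace, stable under Lipschitz maps. By \eqref{shift}, a continuous $f$ belongs to $Y$ if and only if all $U_if$ do. So $\ce|_Y$, extended by $+\infty$, is a self-similar $p$-energy. If $\iota$ is an isometry of the cube, there is a permutation $i\mapsto i'$ with $\iota\circ w_i=w_{i'}\circ\iota$. So $\mu_{f\circ\iota}$ is obtained from $\mu_f$ by permuting the letters, and $Y$ is invariant under $\iota$ by Proposition \ref{ergodic}.

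\emph{Suppose that all functions in $Y$ are constant on some continuum $\Gamma\subset K$ with more than one point.} Let $\zeta_n(x)=(\operatorname{dist}(l^nx_j,2\mathbb Z))_{j\le N}$ be the folding map. For $|\s|=n$, the map $\zeta_n\circ w_\s$ is an isometry of the cube. So $f\circ\zeta_n\in Y$ for $f\in Y$. Replacing $\Gamma$ with $\zeta_n(\Gamma)$ for large $n$, we may assume that $\Gamma$ meets two opposite faces, say $x_1=0$ and $x_1=1$. Then it meets the hyperplanes $x_1=1/2$ and $x_1=x_j$, $j\geq2$. The reflections in these hyperplanes generate the isometry group of the cube.

Call two points equivalent if no function in $Y$ separates them, and let $L$ be the class containing $\Gamma$. The isometries permute the classes, and each of the generators fixes a point of $L$. So $L$ is invariant under all isometries, and meets all faces. Hence $w_\s(L)\cap w_\tau(L)\ne\emptyset$ whenever the corresponding cubes of level $n$ share a face. Each $f\in Y$ is constant on every $w_\s(L)$, and therefore on $\bigcup_{|\s|=n}w_\s(L)$. Letting $n\to\infty$, we get $Y=\br$.

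\emph{Suppose now that there is no such continuum,} and let $x\ne y$. The continua containing $x$ and $y$ form a compact set for the Hausdorff distance. So there are $F=(f_1,\dots,f_r)\in Y^r$ and $\eta>0$ such that $\diam F(\Gamma)\ge\eta$ for each of them. Put
\[
\psi(z)=\inf\{\diam F(\Gamma):\Gamma\subset K\text{ is a continuum containing }x\text{ and }z\}.
\]
Then $\psi(x)=0$ and $\psi(y)\ge\eta$. Since cells are continua, the oscillation of $\psi$ on $K_\s$ is at most $\diam F(K_\s)$. So $\psi$ is continuous, and $Q[U_\s\psi]\le C\sum_j\mu_{f_j}[\s]$ for all $\s$, with $C$ depending on $r$. It follows that $\psi\in\F$ and $\mu_\psi\le C\sum_j\mu_{f_j}$, whence $\psi\in Y$. The algebra $Y$ thus separates points, and is dense in $C(K)$. Theorem \ref{finitetype}, applied to $\ce|_Y$, gives $Y=\F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{symm} for carpets]
(1) Let $A=\{h\le t\}$, and suppose that $\mu_f(A)>0$ for some $f$ with $\ce[f]=1$. Put $\Phi[g]=\mu_g(A)$. By \eqref{shift}, the value of $\Phi$ at the normalized $U_{\alpha|j}f$ is $\mu_f(A\cap[\alpha|j])/\mu_f[\alpha|j]$. This tends to $1_A(\alpha)$ almost everywhere. By Lemma \ref{tight},
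\[
\nu(\Phi(1-\Phi))=0,\qquad\nu(\Phi)=\mu_f(A)>0.
\]
So some $g$ of energy $1$ has $\mu_g(A)=1$. By Lemma \ref{zeroone}, $A$ has full measure for all energy measures. Since $t$ is arbitrary, $h$ is constant.

(2) Let $p=2$. Every subsequence has a further subsequence $n_i$ such that, for each $j\geq0$, $S_{n_i-j}$ converges pointwise on $\F$ to some $\ce_j$. The $\ce_j$ are Markovian quadratic forms, bounded by $C\ce$ and invariant under the isometries of the cube. Moreover,
\[
\ce+\ce_0=P^j(\ce+\ce_j),\qquad j\ge0 .
\]
Thus, at every level, $\ce+\ce_0$ is a sum over the cells of copies of a single form invariant under those isometries. Its domain $\F$ is stable under $f\mapsto f\circ w_\s$, $f\mapsto f\circ\iota$ and $f\mapsto f\circ\zeta_j$. Hence $\ce+\ce_0$ is a non-zero, local, regular, conservative Dirichlet form on $L^2$ of the Hausdorff measure, invariant under the local symmetries in the sense of \cite{BBKT}. So is $\ce$. By \cite[Theorem 1.2]{BBKT}, any two such forms are proportional, so $\ce_0=\gamma\ce$. With $\nu$ as in Lemma \ref{tight}, we get $\gamma=\nu(\ce_0)=\lim_i\nu(S_{n_i})=1$.
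\end{proof}

\begin{rem}
$(1)$ By the uniqueness theorem just used, for $p=2>d_{AR}$ the residue and the Dixmier trace are positive multiples of the Dirichlet form of Brownian motion on the carpet. On the standard planar carpet, Yang's uniqueness theorem \cite{Ya} likewise identifies them with multiples of the canonical $p$-energy, for every $p>d_{AR}$.

\noindent$(2)$ On carpets with $p\ne2$ we have proved the convergence of $S_n[f]$ only in the mean, which is all that the two formulas require. The range $p\le d_{AR}$ is not treated here.
\end{rem}

\subsection{An example: the Sierpi\'nski gasket}
For the noncommutative integral, the ratio between the residue and the Dixmier trace is the abscissa of convergence \cite{Co}. For the energy this fails. Take the gasket with $p=2$, so that $\rho=3/5$ and $\delta=\log_2(12/5)<1.27$.

On the plane of harmonic functions modulo constants, $U_i$ has orthogonal eigenvectors, with squared eigenvalues $3/5$ and $1/15$. The three maps $U_i$ are conjugate by rotations of angle $2\pi/3$. Hence, for $g\in\mathbb S$, there is an angle $\beta$ such that
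\[
\ce[U_ig]=\frac13+\frac4{15}\cos\Big(\beta+\frac{2\pi i}3\Big),\qquad i=1,2,3 .
\]
The squares of these three probabilities add up to $11/25$. By Lagrange multipliers and the strict concavity of the logarithm, the entropy under this constraint can be extremal only when two of them are equal. This happens at $(\frac1{15},\frac7{15},\frac7{15})$ and $(\frac35,\frac15,\frac15)$, up to order.

The increments of $-\log\mu_g[\alpha|n]$ are bounded, and their conditional expectations are entropies of this kind. Therefore
\[
1.28<\log_215-\tfrac{14}{15}\log_27\le d_2\le\log_25-\tfrac35\log_23<1.38 .
\]
So $d_2$ lies strictly between $\delta$ and the Hausdorff dimension $\log_23$.

\end{document}
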